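# The first large hole in a dynamic Poisson process: all scales, all dimensions, and sharp initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foxall and Soubrier proved an exponential limit law for the first time a gap of length $w$ appears in a Poisson birth-and-death process of intensity $\lambda$ on $[0,1]$, assuming that $\lambda w/\log\lambda$ exceeds an unspecified constant. We determine the hazard rate of this time under the stationary law, uniformly over all times, assuming only that $\lambda w$ is large. The result holds in every dimension, for every convex hole shape and for non-exponential lifetimes, with an error term of optimal order. On the interval we also find the second-order term. For non-stationary starts we give a necessary and sufficient condition for the limit law, and use it to find the critical constant in the Foxall–Soubrier theorem.

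## 1. Introduction

### Previous results

Let particles be born at rate $\lambda$ at uniform positions in $[0,1]$, and let each die at rate 1. Let $\tau$ be the first time that some open interval of length $w=w_\lambda$ is empty. To our knowledge, the best result on $\tau$ is that of Foxall and Soubrier [FS, Theorem 1.1]. For each $\alpha>0$ there is an unspecified $C$ such that, if

- **(a)** $\liminf \lambda w/\log\lambda\ge C$,
- **(b)** $\limsup w<1$,
- **(c)** with probability tending to 1, every open interval of length $w/2$ initially contains at least $\alpha\lambda w/2$ particles,
- **(d)** with probability tending to 1, the initial number of particles satisfies $\log\#X_0=O(\lambda)$,

then $\tau/E\tau\Rightarrow\mathrm{Exp}(1)$ and $E\tau\sim e^{\lambda w}/(\lambda^2w(1-w))$.

The factor $\lambda$ in (a) is missing from their printed statement. Also, a rare but enormous initial configuration can make $E\tau$ arbitrarily large, so we read (d) as $E\log(1+\#X_0)=O(\lambda)$.

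For finite reversible chains started in equilibrium, Aldous and Brown [AB] bound the error of the exponential approximation by the relaxation time divided by the mean hitting time. Such a bound does not identify the mean, and in much of our range the mean is smaller than the relaxation time. The static problem of the largest empty convex set of a given shape was solved by Janson [J]. Recent work on time-dependent coverage concerns other quantities, such as cylinder coverage radii [DJY] and record times [P].

### The model

We scale space so that the intensity is 1. Let $\omega$ be a Poisson process of particles in $\mathbb R^d$, born at unit rate per unit volume at all times in $\mathbb R$. A particle born at time $b$ is alive on $[b,b+\ell)$. The lifetimes $\ell$ are i.i.d. and satisfy, for some $\kappa$ and all $s\ge0$,
$$E\ell=1,\qquad P(\ell\le s)\le\kappa s,\qquad P(\ell>s)\le\kappa e^{-s/\kappa}.$$
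The set $X_t$ of positions of living particles is a unit Poisson process for each $t$. The process $(X_t)$ is stationary, but in general not Markov.

Let $K$ be a convex body of volume $L=|K|$, and let $D$ be a nonempty compact set. A *window* is a set $y+K$ with $y\in D$. A *hole* is a window containing no living particle. Let $H(X)$ be the union of the interiors of the holes of $X$, and put
$$\tau=\inf\{t\ge0:X_t\text{ has a hole}\},\qquad Q=e^{-\nu}=P(X_0\text{ has no hole}),\qquad V=E|H(X_0)|.$$
On $\{\tau>0\}$, let $\chi$ be the position of the particle whose death creates the first hole.

The *interval model* of [FS] has $\mathrm{Exp}(1)$ lifetimes and
$$K=[0,L],\qquad D=[0,m],\qquad L=\lambda w,\qquad m=\lambda(1-w).$$
For its stationary version, open and closed windows almost surely give the same $\tau$.

Throughout, $L\ge L_0$. The constants $L_0,c,C$ and those implied by $O(\cdot)$ depend only on $d$ and $\kappa$, except for the constant in (d) and bounds that use it. **They do not depend on $K$, $D$ or $t$.**

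### New results

**Theorem 1 (all scales and dimensions).**

1. On $(0,\infty)$, $\tau$ has a density whose hazard rate satisfies $h(t)=V(1+O(1/L))$ for all $t>0$. Moreover $V=(L+O(1))\nu$. Hence
$$P(\tau>t)=Q^{\,1+(L+O(1))t}\qquad\text{for all }t\ge0.$$
2. We have $E[\tau\mid\tau>0]=V^{-1}(1+O(1/L))$. Given $\tau>0$, the law of $(V\tau,\chi)$ is within total variation distance $C/L$ of the product law $e^{-s}ds\otimes V^{-1}P(x\in H(X_0))\,dx$.
3. If $K=[0,L]$ and $D=[0,m]$, then $V=e^{-L}(L+m(L+1))$. In any dimension, let $K=L^{1/d}K_0$ with $K_0$ fixed and $L\to\infty$. If $|D+sK/L|\sim|D|$ for each fixed $s>0$, then
$$V\sim\beta\,|D|\,L^de^{-L},$$
where $\beta=\beta(K_0)$ is Janson's constant, recalled in Section 2.

For example, take birth rate $\lambda$ in the unit square and discs of radius $r$ inside it, so that $L=\lambda\pi r^2$. Then $E[\tau\mid\tau>0]\sim e^L/(\lambda(1-2r)^2L^2)$ whenever $L\to\infty$ and $\lambda(1-2r)\to\infty$.

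**Theorem 2 (second order).** In the stationary interval model, uniformly in $m\ge0$ and $t>0$,
$$h(t)=e^{-L}\big[m(L-2)+L-1+(1+m)e^{-Lt}\big]\big(1+O(L^{-2})\big).$$
So the error $O(1/L)$ in the hazard rate in Theorem 1 is of optimal order. If $L\ge\log\lambda+2\log\log\lambda$, then
$$E\tau=\frac{e^L}{m(L-2)+L-1}\big(1+O(L^{-2})\big).$$

Next, take $\mathrm{Exp}(1)$ lifetimes and start from a finite set $\xi$. The symbol $V$ keeps its stationary meaning. Put
$$t_0=2\log L,\qquad p=P_\xi(\tau>t_0),\qquad \eta=V\log(L+\#\xi),\qquad \Sigma(\xi)=\int_0^{t_0}E_\xi|H(X_t)|\,dt.$$
The quantity $\Sigma$ involves only one-time distributions. For the interval it is given explicitly by (11) below.

**Theorem 3 (initial conditions).** In every dimension and for every $\xi$,
$$\int_0^\infty\big|P_\xi(V\tau>s)-pe^{-s}\big|\,ds\le C(L^{-1}+\eta),\qquad 1-e^{-c\Sigma(\xi)}\le1-p\le\Sigma(\xi)+CV/L.$$
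Consequently, if $L\to\infty$ and $\eta\to0$, the following are equivalent: $V\tau\Rightarrow\mathrm{Exp}(1)$; $VE_\xi\tau\to1$; $\Sigma(\xi)\to0$.

**Corollary 4 (sharp form of the Foxall–Soubrier theorem).** In the interval model, with $0<w\le1$ and $\lambda\to\infty$, consider the statement
$$\tau/E\tau\Rightarrow\mathrm{Exp}(1)\quad\text{and}\quad E\tau\sim\frac{e^{\lambda w}}{\lambda w\,(1+\lambda(1-w))}.\tag{$*$}$$

1. From the stationary law conditioned on having no gap, $(*)$ holds whenever $\lambda w\to\infty$. From the stationary law itself, it holds if and only if $\lambda w-\log\lambda\to\infty$.
2. Let $0<\alpha\le1$. Under (c) and (d), $(*)$ holds if
$$\liminf\frac{\lambda w}{\log\lambda}>C^*(\alpha):=\max\Big\{2,\ \frac1{\alpha\log(e/\alpha)}\Big\}.$$
If $\lambda w=\gamma\log\lambda$ with $1<\gamma<C^*(\alpha)$, it fails for some initial configurations satisfying (c) and (d).
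3. If $w\sqrt\lambda\to\infty$, then $(*)$ holds for every gap-free start satisfying (d). This is false for $w=\lambda^{-1/2}$.

The proof uses neither regeneration nor mixing. We write the density of $\tau$ exactly, and use Harris's inequality to remove the conditioning on survival. That the rate should be $L\nu$ is what Aldous's clumping heuristic [A] suggests. The first step of Lemma 7 adapts the Boppana–Spencer argument [BS].

## 2. Tools

We use three published results about random point sets.

- **Mecke's formula** [LP, Theorems 4.1 and 4.4]. For a Poisson process with intensity $\mu$, $E\sum_{z\in\omega}g(z,\omega)=\int Eg(z,\omega+\delta_z)\,\mu(dz)$. The analogous formula holds for pairs of distinct points.
- **Harris's inequality** [LP, Theorem 20.4]. Square-integrable increasing functions of a Poisson process are nonnegatively correlated. When extra particles are present, we apply this conditionally on their lifetimes.
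- **Janson's theorem** [J], restated in [ACF, Theorem 1]. Let $|K_0|=1$. Let $M_n$ be the supremum of the volumes of positive homothets of $K_0$ in the unit cube that avoid $n$ independent uniform points. There is $\beta(K_0)\in(0,\infty)$ such that
$$P\big(nM_n-\log n-(d-1)\log\log n-\log\beta\le s\big)\to e^{-e^{-s}}.$$
For a cube $\beta=1$. For a ball $\beta=\frac1{d!}\big(\sqrt\pi\,\Gamma(\frac d2+1)/\Gamma(\frac{d+1}2)\big)^{d-1}$.

### Conditioning on a hole

For a Borel set $G$, obtain $\omega_G$ from $\omega$ by deleting the particles in $G$ that are alive at time 0. Write $P^G,E^G$ when $\omega$ is replaced by $\omega_G$. Given $X_0\cap G=\emptyset$, the process $\omega$ has the law of the Poisson process $\omega_G$.

Suppose $\mathcal E=\{X_0\cap G=\emptyset\}\cap I$ with $I$ increasing. Harris's inequality gives
$$E[\varphi;\mathcal E]\le P(\mathcal E)\,E^G\varphi\qquad\text{for decreasing }\varphi\ge0,\tag{1}$$
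and the reverse inequality for increasing $\varphi$.

The set of $y$ for which $y+K$ is empty is open. So $\tau$ and $H$ are unchanged if we use only the windows $W_i=y_i+K$, where $(y_i)$ is a finite or countable dense sequence in $D$. We do so in Sections 2–5, and "first" and "earlier" refer to this order.

### Geometry

Our statements are invariant under volume-preserving linear maps and under translation of $K$. By John's ellipsoid theorem we may therefore assume
$$\rho\mathbb B\subset K\subset d\rho\mathbb B,\qquad \rho^d\asymp L,$$
where $\mathbb B$ is the unit ball. Put $\Delta=2d\rho$. If $y+K$ meets $y'+K$, then $|y-y'|\le\Delta$. Let $\mathcal N_k(x)$ be the set of windows $y+K$ with $|y-x|\le k\Delta$.

Define the *cores*
$$B_z=z+\Big(1-\frac1{dL}\Big)K,\qquad z\in\frac{\rho}{d^2L}\mathbb Z^d.$$
They satisfy $L-1\le|B_z|\le L$. By convexity, every translate $y+K$ contains a core $B_z$ with $|z-y|\le\rho/(dL)$.

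Every line meeting $\frac\rho2\mathbb B$ cuts $K$ in a chord of length at least $\rho$. Integrating over lines parallel to $v$ gives $|(v+K)\setminus K|\ge cL\min(|v|/\rho,1)$. Thus, for $W=y+K$ and $|z-y|\le5\Delta$,
$$a_z:=|B_z\setminus W|\ge cL|z-y|/\rho-1,\qquad\text{and so}\qquad\sum_{|z-y|\le5\Delta}e^{-a_z/4}\le C.\tag{2}$$
The sum has at most $CL^d$ terms.

Let $\zeta_W$ be the supremum of $|y'-y|/\rho$ over all $y'\in\mathbb R^d$ such that $|y'-y|\le\Delta$ and $y'+K$ is empty at time 0, with $\sup\emptyset=0$. This is a decreasing function of $\omega$. Under $P^W$, the core $B_z$ is empty at time 0 with probability $e^{-a_z}$. A union bound and (2) give
$$P^W(L\zeta_W>s)\le Ce^{-cs}.\tag{3}$$

### Emptying a set

**Lemma 5.** Let $L-1\le|B|\le L$ and $a=|B\setminus G|$. Add to $\omega_G$ exactly $j\in\{0,1,2\}$ particles in $B$, born at time 0 with independent lifetimes. The probability that $B$ is empty at some time in $[0,1]$ is at most $CL^{-j}e^{-a/2}$. For $[n,n+1]$ with $n\ge1$, it is at most $Ce^{-cL}$.

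*Proof.* Let $u(s)=\int_0^sP(\ell>v)\,dv$. Our assumptions give $u(s)\ge c\min(s,1)$ and $1-u(s)\le Ce^{-cs}$. The number of particles of $\omega_G$ in $B$ at time $s$ is Poisson with mean
$$a(1-u(s))+|B|u(s)\ge\max\{a,|B|u(s)\}.$$
So the probability $\pi(s)$ that $B$ is empty at time $s$ satisfies
$$\pi(s)\le\min(\kappa s,1)^j\,e^{-a/2-cL\min(s,1)}.$$
If $B$ is empty at some time in $[n,n+1]$, then either it is empty at time $n+1$, or a particle is born into the empty set $B$ during $(n,n+1]$. By Mecke's formula this has probability at most $\pi(n+1)+L\int_n^{n+1}\pi(s)\,ds$. Both bounds follow. ∎

Take a union bound over cores. There is $\delta=e^{-cL}\ge e^{-L}$ such that, for all $x$, $G$ and $n\ge1$, the $P^G$-probability of a hole in $\mathcal N_4(x)$ during $[n,n+1]$ is at most $\delta$. Under $P$ this also holds for $n=0$, by stationarity. Put $\psi(s)=e^{2\delta(1+s)}$. Harris's inequality gives
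$$\begin{aligned}P(\text{no hole in }\mathcal N_4(x)\text{ during }[0,s])&\ge1/\psi(s),\\ P^G(\text{no hole in }\mathcal N_4(x)\text{ during }[1,s])&\ge1/\psi(s).\end{aligned}\tag{4}$$
Covering $D$ by finitely many balls and using Harris's inequality again shows that $P(\tau>t)>0$ for all $t$.

## 3. The hazard rate is local

Let $\omega^x$ be $\omega$ with an extra particle at $x$, born at time 0 with an independent lifetime $\ell$. Define
$$\begin{aligned}A_x&=\{x\in H(X_0)\}\quad\text{(without the extra particle)},\\ S_{x,t}&=\{\omega^x\text{ has no hole during }[0,t]\},\\ R_{x,t}&=\{\omega^x\text{ has no hole in }\mathcal N_2(x)\text{ during }[0,t\wedge1]\}.\end{aligned}$$

Almost surely, births and deaths in $D+K$ occur at distinct, locally finitely many times, and no particle lies on any $\partial W_i$. So, for $t>0$, we have $(\tau,\chi)=(t,x)$ exactly when a particle at $x$ dies at time $t$, there is no hole during $[0,t)$, and $x\in H(X_t)$.

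Apply Mecke's formula to the dying particle. Then reflect time by $s\mapsto t-s$, which preserves the intensity measure of the life intervals. This shows that on $\{\tau>0\}$ the pair $(\tau,\chi)$ has density
$$f(t,x)=P(A_x\cap S_{x,t}).$$
We use the version $h(t)=\int f(t,x)\,dx/P(\tau>t)$ of the hazard rate. Thus $P(\tau>t)=Q\exp(-\int_0^th)$.

**Proposition 6.** There is $\varepsilon\le CL\delta$ such that, for all $x$ and $t>0$,
$$\left|\frac{f(t,x)}{P(\tau>t)}-P(A_x\cap R_{x,t})\right|\le\varepsilon P(A_x).$$

*Proof.* Write $A,R,S$ for the three events. Let $U=x+3\Delta\mathbb B$. It contains every window of $\mathcal N_2(x)$ and meets only windows of $\mathcal N_4(x)$. Let $\omega_1$ consist of the particles of $\omega$ in $U$ born by time 1, and let $\omega_2=\omega\setminus\omega_1$.

Let $T$ be the last death time among $\omega_1$ and the extra particle. Then
$$P(T>1+s)\le|U|(1-u(s))+P(\ell>1+s)\le CLe^{-cs}.$$
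Hence $\varepsilon:=E\psi(T)-1\le2\delta E[(1+T)\psi(T)]\le CL\delta$.

*Upper bound.* Let $E_s$ be the increasing event that, during $[0,t]$, holes of $\omega_2$ occur only in $\mathcal N_4(x)$ and only at times at most $s$. If $E_s$ holds and $\omega$ has no hole in $\mathcal N_4(x)$ during $[0,s]$, then $\tau>t$. By Harris's inequality and (4),
$$P(E_s)\le\psi(s)P(\tau>t).$$
The event $S$ implies both $R$ and $E_T$. Also, $A$, $R$ and $T$ are determined by $(\omega_1,\ell)$, which is independent of $\omega_2$. Therefore
$$\frac{f(t,x)}{P(\tau>t)}\le E[\psi(T);A\cap R]\le P(A\cap R)+E[\psi(T)-1;A].$$
Since $T$ is increasing and $A$ is decreasing, the last term is at most $\varepsilon P(A)$.

*Lower bound.* Fix a window $W$ with $x$ in its interior. Let $I$ be the increasing event that no earlier window with $x$ in its interior is a hole of $X_0$. As $W$ varies, the events $\{X_0\cap W=\emptyset\}\cap I$ partition $A$.

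Let $F_s$ be the increasing event that, during $[0,t]$ and without the extra particle, holes occur only in $\mathcal N_2(x)$ and only at times at most $s$. If $R$ and $F_s$ hold and there is no hole in $\mathcal N_2(x)$ during $[1,s]$, then $S$ holds. By Harris's inequality and (4),
$$P^W(I\cap R)\,P^W(F_s)\le\psi(s)\,P^W(I\cap S)\qquad\text{for every }s\ge0.\tag{5}$$

Let $T'$ be the last death time among the particles of $\omega\setminus\omega_W$, or 0 if there are none. Then $T'\le T$, and $T'$ is independent of $\omega_W$. If $\omega$ has no hole during $[0,t]$, then $\omega_W\in F_{T'}$. Integrating (5) against the law of $T'$ therefore gives
$$P^W(I\cap R)\,P(\tau>t)\le(1+\varepsilon)P^W(I\cap S).$$
Multiply by $e^{-L}$ and sum over $W$. This gives $P(A\cap R)P(\tau>t)\le(1+\varepsilon)f(t,x)$, which proves the lower bound. ∎

Since $\int P(A_x)\,dx=V$, we obtain
$$h(t)=h_{\rm loc}(t)+O(\varepsilon V),\qquad h_{\rm loc}(t):=\int P(A_x\cap R_{x,t})\,dx\le V.\tag{6}$$

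## 4. Proof of Theorem 1

Call $W_i$ a *leader* if, at time 0, it is a hole and meets no earlier hole. Leaders are pairwise disjoint. The event $\mathcal L_i$ that $W_i$ is a leader has the form required in (1). Put $q_i=P(\mathcal L_i)$ and $\nu_*=\sum_iq_i$.

**Lemma 7.** We have $\nu=(1+O(\delta))\nu_*$ and
$$(L-C)\nu_*\le h_{\rm loc}(t)\le V\le(L+C)\nu_*.$$

*Proof. Step 1: the estimate for $\nu$.* Let $G_i$ be the event that no $W_j$ with $j<i$ is a hole at time 0. Define $G_i'$ in the same way using only the $W_j$ disjoint from $W_i$, and $G_i''$ using only the $W_j\notin\mathcal N_2(y_i)$.

Then $\{W_i\text{ is a hole}\}\cap G_i=\mathcal L_i\cap G_i'$, and $G_i''$ is independent of $\mathcal L_i$. By (1) on the left and Harris's inequality on the right,
$$q_iP(G_i)\le q_iP(G_i')\le P(\mathcal L_i\cap G_i')\le q_iP(G_i'')\le\frac{q_iP(G_i)}{1-\delta}.$$
So $r_i=P(W_i\text{ is a hole}\mid G_i)$ lies between $q_i$ and $q_i/(1-\delta)$. Since $q_i\le e^{-L}\le\delta$ and $Q=\prod_i(1-r_i)$, the estimate follows.

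*Step 2: the upper bound for $V$.* Suppose $x\in H(X_0)$. Let $W$ be the first hole with $x$ in its interior, and let $W'$ be the first hole meeting $W$.

If $W'$ is not a leader, it meets an earlier hole. That hole is disjoint from $W$ and belongs to $\mathcal N_4(x)$. Given $W$, (1) bounds the probability that such a hole exists by $\delta$.

If $W'=W_i$ is a leader, then $x\in W\subset y_i+(1+\zeta_{W_i})K$. Integrating over $x$ and using (1) and (3), we get
$$V\le\delta V+\sum_iq_i\,L\,E^{W_i}(1+\zeta_{W_i})^d\le\delta V+(L+C)\nu_*.$$
As $V<\infty$ and $L\delta\le C$, this gives the bound.

*Step 3: the lower bound for $h_{\rm loc}$.* Since leaders are disjoint and $R_{x,t}$ is increasing, (1) gives
$$h_{\rm loc}(t)\ge\sum_iq_i\int_{W_i}P^{W_i}(R_{x,t})\,dx.$$
Let $x\in W=y+K$. If $R_{x,t}$ fails, then some core $B_z$ with $|z-y|\le5\Delta$ is empty at some time in $[0,1]$. Apply Lemma 5 with $j=1$ if $x\in B_z$, and with $j=0$ otherwise. Since $|W\setminus B_z|\le1+a_z$, (2) gives
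$$\int_WP^W(R_{x,t}^c)\,dx\le C\sum_ze^{-a_z/2}\Big(\frac{|W\cap B_z|}L+|W\setminus B_z|\Big)\le C\sum_z(2+a_z)e^{-a_z/2}\le C.\qquad∎$$

**Parts 1 and 2.** Part 1 follows from (6) and Lemma 7. It shows that, given $\tau>0$, the density of $V\tau$ differs from $e^{-s}$ by at most $C(1+s)e^{-s/2}/L$. By Proposition 6, the density of $\chi$ given $\tau=t$ is at most
$$(1+\varepsilon)P(A_x)/h(t)\le(1+C/L)P(A_x)/V.$$
These two bounds give part 2.

**Part 3 for an interval.** A *gap* is a component $(a,b)$ of $(0,m+L)\setminus X_0$ with excess length $\sigma=b-a-L\ge0$. Almost surely $H(X_0)$ is the union of the gaps. Count gaps by their left endpoints, and note that $\sum\sigma$ is the measure of the set of positions of holes. This gives
$$\nu_1:=E\#\{\text{gaps}\}=(1+m)e^{-L},\qquad E\sum_{\rm gaps}\sigma=me^{-L},\qquad E\#\{\text{gaps}:\sigma>s\}\le\nu_1e^{-s}.\tag{7}$$
Hence $V=L\nu_1+me^{-L}$, as claimed.

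**Part 3 in general.** Let $Z=\{y\in-K^\circ:X_0\cap(y+K)=\emptyset\}$ and $p_L=P(Z\ne\emptyset)$. Neither depends on $D$. Translation invariance gives $P(A_x)=P(x\in D-Z)$, so
$$V=E|D-Z|\ge p_L|D|.$$

For an upper bound, condition on the first point $y$ of a fixed dense sequence in $-K^\circ$ that belongs to $Z$. Then $-Z\subset-y+\zeta_{y+K}K$. By (1) and (3), there is a random variable $\Theta\ge0$ with an exponential tail, whose law does not depend on $L$, such that
$$V\le p_L\,E|D+\Theta K/L|.$$
Covering $sK$ by translates of $K$ gives $|D+sK/L|\le C(1+s)^d|D+K/L|$. By dominated convergence, under our hypothesis on $D$,
$$V\sim p_L|D|.\tag{8}$$

It remains to find $p_L$, and for this we may choose $D$. Define the real number $n$ by $L=\log n+(d-1)\log\log n+\log\beta$, and take $D=\{y:y+K\subset[0,n^{1/d}]^d\}$. This box satisfies the hypothesis, and $|D|\sim n$.

The cube contains $n+O_P(\sqrt n)$ particles, so Janson's theorem gives $Q\to e^{-1}$. By part 1, $V\sim L$. Now (8) gives $p_L\sim L/n\sim\beta L^de^{-L}$. Substituting this in (8) for general $D$ completes the proof. ∎

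## 5. Proof of Theorem 2

By (6) it suffices to estimate $h_{\rm loc}(t)$. We may assume $t\le1$, because $h_{\rm loc}$ is constant on $[1,\infty)$ and $e^{-Lt}$ is negligible there. Mecke's formula gives
$$h_{\rm loc}(t)=E\sum_{\text{gaps }(a,b)}\Phi(a,b),\qquad\Phi(a,b)=\int_a^bP_{a,b}(R_{x,t})\,dx.$$
Under $P_{a,b}$ the process is $\omega_{(a,b)}$ with extra particles at $x$ and at those of $a,b$ that lie in $(0,m+L)$. Their remaining lifetimes are independent and $\mathrm{Exp}(1)$. We claim that
$$\Phi(a,b)=L-\sigma-(1-e^{-Lt})+O\big((1+\sigma^2)/L\big).\tag{9}$$

This is trivial for $\sigma>L/2$, so assume $\sigma\le L/2$. Let $J=(b-L,a+L)$, which has length $j=L-\sigma$. For almost every $x\in(a,b)\setminus J$, the event $R_{x,t}$ fails at time 0. So it is enough to show that
$$\int_JP_{a,b}(R_{x,t}^c)\,dx=1-e^{-Lt}+O((1+\sigma)/L).\tag{10}$$

*Lower bound.* Fix a window inside $[a,b]$. The event $R_{x,t}$ fails if the particle at $x$ dies by time $t$ and before any birth in that window. This has probability $(1-e^{-(L+1)t})/(L+1)$. Multiplying by $j$ gives the lower bound in (10).

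*Upper bound.* There are three kinds of window in $\mathcal N_2(x)$.

(i) *Windows inside $[a,b]$.* Each contains $J$, which initially holds only the particle at $x$. The probability that $J$ is emptied by time $t$ is at most the expected number of jumps of its count from 1 to 0. With $u=1-e^{-s}$, this expectation is
$$\int_0^t(1-u+ju^2)e^{-ju}\,ds\le\frac{1-e^{-Lt}}j+\frac C{j^2}.$$
So these windows contribute at most $1-e^{-Lt}+C/L$ to (10).

(ii) *Windows that meet $(a,b)$ but are not inside $[a,b]$.* By symmetry, consider $[y,y+L]$ with $y<a<y+L$. Let $k$ be the integer with $k<a-y\le k+1$, so that $0\le k<L$. The window contains
$$B^{(k)}=[a-k,\ a+(L-k-1)_+].$$
This interval has length in $[L-1,L]$ and contains the particle at $a$. Also $|B^{(k)}\setminus(a,b)|=k$ and $|J\setminus B^{(k)}|\le k+1$. Apply Lemma 5 with two extra particles if $x\in B^{(k)}$, and with one otherwise. The total contribution is at most
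$$C\sum_ke^{-k/2}\Big(\frac L{L^2}+\frac{k+1}L\Big)\le\frac CL.$$

(iii) *Windows disjoint from $(a,b)$.* These are unaffected by the deletion of particles, so they contribute at most $L\delta$.

This proves (10) and hence (9). Summing (9) over gaps and using (7),
$$h(t)=\nu_1(L-1+e^{-Lt})-me^{-L}+O(\nu_1/L),$$
which is the first assertion.

If $L\ge\log\lambda+2\log\log\lambda$, then $\nu_1=O(L^{-2})$, and so $Q=1-O(L^{-2})$ by Theorem 1. The term $\nu_1e^{-Lt}$ adds at most $\nu_1/L$ to $\int_0^th$. Integrating $P(\tau>t)=Q\exp(-\int_0^th)$ over $t$ gives the formula for $E\tau$. ∎

## 6. Proof of Theorem 3

We ignore particles outside $D+K$. In the interval model the following proof applies equally to open windows, as used in [FS].

**A lower bound on the tail.** Put $\theta=1-e^{-t_0}=1-L^{-2}$. Keep all particles born in $(0,t_0]$, and keep each later particle independently with probability $\theta$. From time $t_0$ on, the kept particles form a stationary process $X'\subset X$ with birth rate $\theta$.

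After rescaling space, Theorem 1 applies to $X'$, with window volume $\theta L$ and $V'=\theta E|H(X'_{t_0})|$. If we add an independent Poisson process of intensity $1-\theta$ to $X'_{t_0}$, the first hole containing a given point stays empty with probability $e^{-(1-\theta)L}$. So $V'\le e^{1/L}V$, and Theorem 1 gives
$$P(X'_{t_0}\text{ has a hole})\le CV/L.$$

Apply Harris's inequality to the events $\{\tau>t_0\}$ and $\{X'\text{ has no hole during }[t_0,t_0+s/V]\}$, treating the thinning decisions as marks. The second event does not depend on the lifetimes of the initial particles. We obtain
$$g(s):=P_\xi(V\tau>s)\ge g_-(s):=p\,(1-CV/L)\,e^{-(1+C/L)s}.$$

**An upper bound on the mean.** Start from any finite $\xi'$, and let $T_0$ be the time at which the last initial particle dies. Then $ET_0\le1+\log(1+\#\xi')$. From time $T_0$ on, $X$ is contained in the stationary process with the same births after time 0, and that process is independent of $T_0$. By Theorem 1,
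$$E_{\xi'}\tau\le1+\log(1+\#\xi')+(1+C/L)/V.$$

The first inequality of the theorem is trivial if $\xi$ has a hole. Otherwise $D+K\subset\xi+K-K$, so $|D+K|\le CL\,\#\xi$ and $E_\xi\#X_{t_0}\le CL\,\#\xi$. The Markov property at $t_0$ and Jensen's inequality give
$$\int_0^\infty g=VE_\xi\tau\le p(1+C/L)+C\eta.$$
Since $g\ge g_-$, we have $\int|g-g_-|=\int g-\int g_-\le C(L^{-1}+\eta)$. The same bound holds for $\int|g_-(s)-pe^{-s}|\,ds$. This proves the first inequality.

**An upper bound on $1-p$.** If $\tau\le t_0$, then either there is a hole at time $t_0$, or a particle is born in $H(X_{t-})$ at some time $t\le t_0$. The first event has probability at most $CV/L$, since $X'_{t_0}\subset X_{t_0}$. The expected number of such births is $\Sigma(\xi)$. So $1-p\le\Sigma(\xi)+CV/L$.

**A lower bound on $1-p$.** Cut $D$ into pieces $D_k$ by a grid of cubes of side $\rho$. Define $\tau_k$ and $H_k$ using only positions in $D_k$. Then $|H_k|\le CL$. Each window with position in $D_k$ contains one of at most $C$ fixed cubes of side $\rho/d$.

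Consequently, from any starting state, the probability that such a window is a hole after time $s$ is at most $Ce^{-cL\min(s,1)}$. The strong Markov property at $\tau_k$ gives
$$E_\xi\int_0^{t_0}|H_k(X_t)|\,dt\le P_\xi(\tau_k\le t_0)\,CL\int_0^{t_0}e^{-cL\min(s,1)}\,ds\le CP_\xi(\tau_k\le t_0).$$
Thus $\sum_kP_\xi(\tau_k\le t_0)\ge c\Sigma(\xi)$.

Split the pieces into $C$ classes so that the sets $D_k+K$ are disjoint within each class. Within a class the $\tau_k$ are independent. Using the class that contributes most to the last sum gives $p\le e^{-c\Sigma(\xi)}$.

Finally, suppose $L\to\infty$ and $\eta\to0$. By the inequalities just proved and the monotonicity of $g$, each of the three conditions in the theorem is equivalent to $p\to1$. ∎

## 7. Proof of Corollary 4

When $L\to\infty$, Theorem 1 shows that the expression for the mean in $(*)$ is asymptotic to $1/V$.

**Part 1.** The conditional statement follows from Theorem 1. If $L-\log\lambda\to\infty$, then $\nu\sim(1+m)e^{-L}\to0$, so the conditioning can be dropped. If instead $L\le\log\lambda+M$ along a subsequence, then monotonicity in $w$ gives $\liminf P(\tau=0)\ge1-\exp(-e^{-M})>0$ along it. So $(*)$ fails.

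**A formula for $\Sigma$.** We now use open windows in $[0,\lambda]$. Put $N(y)=\#(\xi\cap(y,y+L))$ and $u=1-e^{-t}$. The window at $y$ is empty at time $t$ with probability $u^{N(y)}e^{-Lu}$. The left endpoint of a gap is 0, a surviving initial particle, or a new particle. Arguing as for (7),
$$E_\xi|H(X_t)|=e^{-Lu}\Big[Lu^{N(0)}+L(1-u)\sum_{y\in\xi\cap(0,m]}u^{N(y)}+(1+Lu)\int_0^mu^{N(y)}\,dy\Big].\tag{11}$$

Suppose $N(y)\ge n\ge1$ for all $y\in[0,m]$, with $n$ an integer. Cut $[0,\lambda]$ into at most $3\lambda/L$ intervals of length at most $L/2$. In each, keep only the $n$ leftmost and $n$ rightmost points of $\xi$. A window containing a discarded point contains $n$ kept points. So the resulting set $\xi'$ still has $N\ge n$, and $\#\xi'\le6n\lambda/L$. By monotonicity, Theorem 3 and (11),
$$P_\xi(\tau\le t_0)\le P_{\xi'}(\tau\le t_0)\le C\lambda\int_0^{t_0}(n+Lu)\,u^ne^{-Lu}\,dt+CV/L.\tag{12}$$

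**Part 2.** Put $\phi=\alpha\log(e/\alpha)$, so that $\max_{0\le u\le1}u^\alpha e^{-u}=e^{-\phi}$. Under (c) we may take $n=\lceil\alpha L\rceil$ with probability tending to 1. Then (12) is at most $C\lambda Lt_0e^{-\phi L}$, which tends to 0 if $\liminf L/\log\lambda>1/\phi$.

Under (d), $E\eta=O(\lambda^2Le^{-L})$, which tends to 0 if $\liminf L/\log\lambda>2$. Averaging the first inequality of Theorem 3 over $X_0$ proves $(*)$.

For sharpness, let $L=\gamma\log\lambda$ with $1<\gamma<C^*(\alpha)$. Then $V\sim\gamma\lambda^{1-\gamma}\log\lambda$, and at least one of the following two cases applies.

*Case $\gamma<2$.* Take $\xi=e^{-\lambda}\mathbb Z\cap[0,\lambda]$, which satisfies (c) and (d). With probability at least $1-\lambda\exp(-(e^\lambda-1)e^{-\lambda/2})$, every interval $[k,k+1]\subset[0,\lambda]$ with $k\in\mathbb Z$ still contains an initial particle at time $\lambda/2$. On that event $\tau\ge\lambda/2$. So $VE_\xi\tau\to\infty$, and $(*)$ fails.

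*Case $\gamma<1/\phi$.* Here $\alpha<1$. Take $\xi=\frac L{\alpha L+2}\mathbb Z\cap[0,\lambda]$. It satisfies (c) and (d), and $N(y)\le\alpha L+3$. By (11),
$$\Sigma(\xi)\ge m\int_\alpha^{\alpha+1/L}u^{\alpha L+3}e^{-Lu}\,du\ge\frac{\alpha^3m}{eL}\,e^{-\phi L}\to\infty.$$
Since $\eta\to0$, Theorem 3 gives $VE_\xi\tau\to0$, and $(*)$ fails.

**Part 3.** For a gap-free start, (12) with $n=1$ gives $P_\xi(\tau\le t_0)\le C\lambda/L^2$. This tends to 0 when $w\sqrt\lambda\to\infty$. Also $E\eta\to0$ by (d), so $(*)$ follows from Theorem 3.

If $w=\lambda^{-1/2}$, take the gap-free set $\xi=\frac{2L}3\mathbb Z\cap[0,\lambda]$. Then $N(y)=1$ on a set of measure $(\frac12+o(1))\lambda$, so (11) gives $\Sigma(\xi)\ge c\lambda/L^2=c$. Since $\eta\to0$, Theorem 3 shows that $(*)$ fails. ∎

## References

[A] D. Aldous, *Probability Approximations via the Poisson Clumping Heuristic*, Springer, 1989.

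[AB] D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes 22 (1992), 1–16.

[ACF] C. Aaron, A. Cholaquidis and R. Fraiman, A generalization of the maximal-spacings in several dimensions and a convexity test, arXiv:1411.2482.

[BS] R. Boppana and J. Spencer, A useful elementary correlation inequality, *J. Combin. Theory Ser. A* 50 (1989), 305–307.

[DJY] H. Döring, L. de Jonge and X. Yang, Coverage of the unit cube by dynamic Boolean models, arXiv:2506.22286.

[FS] E. Foxall and C. Soubrier, Time of appearance of a large gap in a dynamic Poisson point process, arXiv:2512.04218.

[J] S. Janson, Maximal spacings in several dimensions, *Ann. Probab.* 15 (1987), 274–280.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[P] M. Penrose, Record times for coverage thresholds and maximal spacings, arXiv:2608.19104.
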